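# The optimal radius in the coarse Menger theorem for graphs with short generating cycles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Menger's theorem has no coarse analogue for general graphs. Albrechtsen proved one for graphs whose cycle space is generated by cycles of length at most $\kappa$: either there are $k$ $X$–$Y$ paths pairwise at distance at least $d$, or $k-1$ balls meet all $X$–$Y$ paths. The radius of these balls is exponential in $k$.

We reduce the radius to $O(k(d+\kappa))$. We also show that radius $(k-1)(d-2)$ is necessary, even for hyperbolic graphs and even if arbitrarily many balls are allowed. The optimal radius is therefore $\Theta(kd)$ for every fixed $\kappa\ge3$ and all $k\ge2$, $d\ge3$.

## 1 Introduction

By Menger's theorem [Men], a graph with vertex sets $X,Y$ has either $k$ disjoint $X$–$Y$ paths or $k-1$ vertices meeting all such paths. Coarse graph theory asks for paths that are far apart, and accepts balls in place of vertices. A class of graphs has the *coarse Menger property* with radius $g(k,d)$ if each of its graphs contains, for all $X,Y,k,d$, either $k$ $X$–$Y$ paths pairwise at distance at least $d$, or at most $k-1$ balls of radius $g(k,d)$ meeting every $X$–$Y$ path. The *weak* property allows any number of balls that is bounded in terms of $k$ and $d$.

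Albrechtsen, Huynh, Jacobs, Knappe and Wollan [AHJKW] and Georgakopoulos and Papasoglu [GP] conjectured that the class of all graphs has the coarse Menger property, and proved the case $k=2$. Nguyen, Scott and Seymour refuted first this conjecture [NSS1] and then its weak form [NSS2]. The weak form fails even for bounded degree [D+].

On the positive side, graphs of bounded path-width have the coarse Menger property [DNSS]. Graphs of bounded genus [BPP], and more generally graphs excluding a minor [Liu], have the weak property with a radius that does not depend on $k$.

The work closest to ours is due to Albrechtsen [Alb, Theorem 2]. It gives the coarse Menger property, with radius $O(2065^k(d+\kappa))$, for graphs whose cycle space is generated by cycles of length at most $\kappa$. We know of no better bound. Our main result makes the radius linear.

**Theorem 1.** *There is an absolute constant $c$ such that the following holds for all positive integers $k,d,\kappa$. Let $G$ be a graph whose cycle space is generated by cycles of length at most $\kappa$, and let $X,Y\subseteq V(G)$. Then at least one of the following holds:*

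1. *There are $k$ $X$–$Y$ paths pairwise at distance at least $d$.*
2. *There is a set $Z$ of at most $k-1$ vertices such that $B(Z,ck(d+\kappa))$ meets every $X$–$Y$ path.*

In view of [Liu], one might hope to remove the factor $k$ as well, perhaps at the cost of more balls. This is impossible.

**Theorem 2.** *There is an absolute constant $\delta_0$ such that, for all $k\ge2$, $d\ge3$ and $m\ge1$, some finite $\delta_0$-hyperbolic graph $G$ whose cycle space is generated by triangles has sets $X,Y\subseteq V(G)$ with the following properties:*

1. *There are no $k$ $X$–$Y$ paths pairwise at distance at least $d$.*
2. *No $m$ balls of radius less than $(k-1)(d-2)$ meet every $X$–$Y$ path.*

So for fixed $\kappa\ge3$, and all $k\ge2$ and $d\ge3$, the least possible radius is $\Theta(kd)$. This holds for both the exact and the weak property. The implied constants are absolute whenever $\kappa\le d$. We do not determine the dependence on $\kappa$ when $\kappa$ is much larger than $d$; see Section 6.

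**Corollary 3.** *The coarse Menger property holds with radius $O(k(d+\delta))$ for $\delta$-hyperbolic graphs. It holds with radius $O(k(d+\ell))$ for Cayley graphs of finite presentations with relations of length at most $\ell$, and for finite planar graphs with internal faces of length at most $\ell$.*

*Proof.* As observed in [Alb], these graphs satisfy the hypothesis of Theorem 1 with $\kappa=O(\delta+1)$ and $\kappa=\ell$, respectively. ∎

**Corollary 4.** *Simply connected geodesic metric spaces have the coarse Menger property with radius $6ckd$, for all real $d>0$. In particular, so do complete simply connected Riemannian manifolds of every dimension.*

*Proof.* Let $G$ be the graph on the points of the space in which two points are adjacent if their distance is at most $d$. Joining consecutive vertices of a cycle by geodesics gives a loop, which bounds a disc. A sufficiently fine triangulation of this disc writes the cycle as a sum of triangles of $G$. Apply Theorem 1 to $G$ with $\kappa=3$ and distance $3$.

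Paths at distance at least $3$ in $G$ become curves at distance at least $d$ when their edges are replaced by geodesics. Conversely, every curve from $X$ to $Y$ contains the vertices of an $X$–$Y$ path of $G$. ∎

Section 2 collects our tools, and Section 3 outlines the argument. We prove Theorem 1 in Section 4 and Theorem 2 in Section 5. Section 6 lists what remains open.

## 2 Preliminaries

### 2.1 Distance and balls

Graphs are simple and may be infinite. We write $B(U,t)$ for the set of vertices at distance at most $t$ from $U$. Distances and diameters are measured in $G$. A vertex set is *connected* if it induces a connected subgraph. Since every walk from $X$ to $Y$ contains an $X$–$Y$ path, it suffices to construct walks.

For a path $\gamma$, we number its vertices $\gamma(0),\gamma(1),\dots$ and write $\gamma[i,j]$ for the subpath from $\gamma(i)$ to $\gamma(j)$.

### 2.2 Cycle space

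The *cycle space* is the span over $\mathbb F_2$ of the edge sets of the cycles. We call a graph *triangle-generated* if it is connected and its triangles span its cycle space. The next lemma is a special case of a lemma of Albrechtsen and Hamann [AH, Lemma 5.1], on which [Alb] also rests.

**Lemma 2.1.** *Let $G$ be triangle-generated, let $U\ne\emptyset$ be connected, let $t\ge1$, and let $D$ be a component of $G-B(U,t-1)$. Then the vertices of $D$ at distance exactly $t$ from $U$ form a connected set.*

*Proof.* Suppose they split into non-empty sets $A_1,A_2$ with no edge between them. Let $E_1$ be the set of edges between $B(U,t-1)$ and $A_1$. Every triangle has an even number of edges in $E_1$, and hence so does every cycle. But $B(U,t-1)$ and $D$ are connected, so some cycle passes between them once through $A_1$ and once through $A_2$. It has exactly one edge in $E_1$. ∎

We call such a set a *shell* around $U$.

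### 2.3 Flows and probability

We use linear programming duality, the integrality of maximum flows, and the fact that a flow without an augmenting path is maximum. We also need two standard estimates.

*Hoeffding's inequality* [Hoe]. If $\xi$ is a sum of at most $n$ independent random variables with values in $[0,b]$, then $\Pr(\xi\ge\mathbb E\xi+t)\le\exp(-2t^2/(nb^2))$.

*The Local Lemma* [AS]. Suppose that each of finitely many events has probability at most $p$ and is mutually independent of all but at most $D$ others. If $ep(D+1)\le1$, then with positive probability none of them occurs.

## 3 Sketch of proof

The proof in [Alb] adds one path at a time and loses a constant factor at each step. We build all $k$ paths together.

By passing to a power of $G$ we may assume $\kappa=d=3$. We cut $G$ along spheres about a root, spaced $\Theta(k)$ apart, and obtain a tree of *nodes*. This is the layering tree of [CD, BS]. As in the coarse block-cut tree of [BBCPP] (see also [AG]), we distinguish narrow nodes from wide ones.

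[Lemmas 4.1–4.3]: Suppose that $w$ paths cross a sphere at points that are far apart. Within $O(w)$ layers we can move them to other far-apart points and join oppositely directed ones in pairs. Each path travels in a shell of its own, an idea that appears in [Alb, Theorem 5.1].

[Lemmas 4.4 and 4.5]: Either $k-1$ balls separate $X$ from $Y$, or the tree carries a flow of value $k$ whose units can be placed at well-spread points. For wide nodes we round a linear program and its dual. The dual is rounded by random thresholds, and the primal by repeated halving with the Local Lemma, as in [Alo]. Narrow nodes are handled by an exact recursion.

[Lemma 4.6]: We sweep towards the root and apply Lemma 4.3 at every sphere. This turns the flow into $k$ far-apart paths.

## 4 The proof

In Sections 4.1–4.5, $G$ is triangle-generated.

### 4.1 Preparatory lemmas

Let $\emptyset\ne S\subseteq V(G)$. The *depth* of a vertex is its distance from $S$. A *fan of length $L$ at $S$* is a finite set of paths of length $L$, called *spokes*, such that:

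- **(F1)** $\gamma(i)$ has depth $i$, for every spoke $\gamma$ and every $i$;
- **(F2)** the spokes are pairwise at distance at least $L$;
- **(F3)** the outer ends $\gamma(L)$ all lie in one component of $G-B(S,L-1)$.

Each spoke has an *inner sign* and an *outer sign* in $\{-1,0,1\}$, whose product is not $-1$. These prescribe the flow through its two ends in the direction away from $S$. Thus $\gamma(0)$ is a *source* if the inner sign is $1$ and a *sink* if it is $-1$. The end $\gamma(L)$ is a sink if the outer sign is $1$ and a source if it is $-1$.

The fan is *balanced* if, for each component of $G[S]$, the inner signs of the spokes starting there have the same sum as their outer signs.

A *linkage* is a set of walks, pairwise at distance at least $3$, that match the sources with the sinks and satisfy two further conditions:

- All their vertices have depth at most $L$.
- Every vertex of depth at most $2$ (respectively, at least $L-2$) on a walk lies on a spoke whose inner (respectively, outer) end is an end of that walk.

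By the last condition, we can prolong walks along their spokes, and concatenate linkages in successive ranges of depth, without bringing distinct walks within distance $2$. We discard any closed walks that arise from concatenation.

**Lemma 4.1.** *Let $S$ be connected. Consider a balanced fan at $S$ with $2m$ spokes, all with non-zero inner sign and zero outer sign. If its length is at least $7m+5$, then it has a linkage.*

*Proof.* For $i=1,\dots,m$, the vertices of depth $7i$ on the spokes lie in one shell, by (F3). By Lemma 2.1, this shell contains a path that starts within distance $2$ of an unused source spoke and ends within distance $2$ of an unused sink spoke. Take a shortest such path and extend it to these two spokes by at most two edges at each end.

The resulting link has distance at least $3$ from every other unused spoke, and its depths lie in $[7i-2,7i+2]$. Together with initial segments of the two spokes it forms the $i$-th walk. This walk has depth at most $7i+2$, while later links have depth at least $7i+5$. ∎

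**Lemma 4.2.** *If $S$ is connected, then every balanced fan at $S$ with $w$ spokes and length $L\ge120w$ has a linkage.*

*Proof.* The case $w\le1$ is trivial. Let the spokes be $\gamma_1,\dots,\gamma_w$ and put $\rho=12w$. Let $F$ be the component of $G-B(S,8\rho-1)$ containing the outer ends. We join $S$ to $F$ by one spoke that does not separate the others, and then apply Lemma 4.1.

Let $\Lambda$ be the shell at depth $4\rho$ that meets the spokes, and let $N_b=B(\gamma_b(4\rho),2\rho)$. The sets $N_b$ are disjoint and pairwise non-adjacent, and $\Gamma=\Lambda\cup\bigcup_bN_b$ is connected. Contract each $N_b$, take a minimal tree in $\Gamma$ containing the contracted vertices, and let $N_a$ be a leaf of it. Then all $N_b$ with $b\ne a$ lie in one component $Q$ of $\Gamma-N_a$.

The set $U=S\cup\gamma_a\cup F$ is connected and has distance more than $\rho$ from $Q$. Indeed, the depths in $Q$ lie in $[2\rho,6\rho]$, and every vertex of $\Lambda$ within distance $\rho$ of $\gamma_a$ lies in $N_a$.

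We represent each source and sink by a *stub* of length $\rho$ starting in $U$.

- For $b\ne a$, the stub of $\gamma_b(0)$ is $\gamma_b[0,\rho]$. The stub of $\gamma_b(L)$ is $\gamma_b[7\rho,8\rho]$, reversed.
- If both signs of $\gamma_a$ are non-zero, then $\gamma_a$ itself is one of our walks and needs no stub.
- If exactly one sign of $\gamma_a$ is non-zero, take $z\in Q$ adjacent to $N_a$ and a shortest path from $\gamma_a$ to $z$. Its depths lie in $[2\rho-1,6\rho+1]$. Its first $\rho$ edges form the stub.

The far end of each stub is joined to $Q$ outside $B(U,\rho-1)$. So the stubs form a fan of length $\rho\ge7w+5$ at $U$. Give a stub inner sign $1$ if it represents a source and $-1$ if it represents a sink. Lemma 4.1 yields a linkage for this fan.

Prolong its walks inside $U$, along the original spokes, to the sources and sinks they represent. Apart from the stubs, the walks of Lemma 4.1 lie at distance between $3$ and $\rho$ from $U$. These parts therefore avoid $B(U,2)$ and have depth between $3$ and $9\rho\le L-3$. So we obtain a linkage. ∎

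When $S$ is disconnected, its components may come close to each other at many different depths. A halving argument keeps the total cost linear.

**Lemma 4.3.** *For any $S$, every balanced fan at $S$ with $w$ spokes and length $L\ge1000w$ has a linkage.*

*Proof.* We use induction on $w$, the case $w=0$ being trivial. Put $L'=\lfloor L/2\rfloor$ and $\ell=120w$, so that $L'+4\ell\le L$.

Call a component $C$ of $G[B(S,L')]$ *light* if it contains at most $w/2$ of the paths $\gamma[0,L']$. For each light $C$, these paths form a balanced fan at $S\cap C$, which has a linkage by induction. Away from the spokes, this linkage has depth at most $L'-3$. So it is at distance at least $3$ from the linkages and spokes of the other components.

Let the *current sign* of a spoke be its outer sign if it starts in a light component, and its inner sign otherwise. If every component is light, we finish by prolonging the walks along the spokes.

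Otherwise exactly one component is not light. Let $K$ be the component containing it in the subgraph induced by
$$B(S,L'+\ell)\ \cup\ \bigcup_\gamma B\big(\gamma[0,L'+2\ell],\ell\big).$$
Then:

- all vertices of $K$ have depth at most $L'+3\ell$;
- each component of $G[B(S,L')]$ lies in $K$ or has distance more than $\ell$ from $K$;
- each spoke $\gamma$ satisfies $\gamma[0,L'+3\ell]\subseteq K$ or has distance more than $\ell$ from $K$.

For the third point, suppose that $v\in K$ is within distance $\ell$ of $\gamma$. By (F2), $v$ does not lie in the ball around another spoke. So it lies in the ball around $\gamma$ or has depth at most $L'+\ell$, and in the latter case it lies in the ball around $\gamma$ as well.

For the spokes meeting $K$, the paths $\gamma[L'+3\ell,L'+4\ell]$ form a fan at $K$. Give them their current signs as inner signs and keep their outer signs. This fan is balanced, so it has a linkage by Lemma 4.2. Away from its spokes, that linkage has distance between $3$ and $\ell-3$ from $K$. By the three points above, it keeps distance at least $3$ from the earlier linkages and the remaining parts of the spokes. Concatenating everything along the spokes gives the required linkage. ∎

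### 4.2 Nodes and plans

Fix $k$ and finite non-empty sets $X,Y\subseteq V(G)$. Put
$$L=4000k,\qquad H=10L,\qquad R=rH,\qquad W=80rR.$$
Here $r$ is an absolute constant. Lemma 4.4 provides a number $A=O(\log^3r)$ that depends only on $r$, and we choose $r$ so large that $r>100(6A+4)$.

Attach a pendant path of length $H$ to $G$ and call its free end $o$. The *height* of a vertex is $h(v)=\operatorname{dist}(o,v)$. Choose $N$ so that $h\le(N-r)H$ on $X\cup Y$. To each element of $X$, and separately to each element of $Y$, attach a pendant path that ends at height $NH$. Replace $X$ and $Y$ by the free ends of these paths.

This loses nothing. Far-apart paths between the new sets contain far-apart paths between the old ones. Balls that meet all new paths can be moved into the old graph by collapsing the pendant paths, which does not increase distances.

We call the vertices of $X\cup Y$ *terminals*. They have sign $+$ in $X$ and sign $-$ in $Y$.

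For $0\le n\le N$, a *node of level $n$* is a component of $G[\{h\ge nH\}]$ that contains a terminal. For $n\geq1$, its *parent* is the node of level $n-1$ containing it. The *base* $\partial C$ of a node $C$ is its set of vertices of height $nH$. Bases are connected, by Lemma 2.1.

A node is *narrow* if its base has diameter at most $W$, and *wide* otherwise. The terminals are the nodes of level $N$, and they are narrow. Following shortest paths gives two facts.

- **(N1)** If $C\subseteq C'$ are nodes whose levels differ by $j$, then $\partial C\subseteq B(\partial C',jH)$.
- **(N2)** Two nodes of level at least $n$ whose bases are at distance at most $2jH$ lie in a common node of level $\max\{0,n-j\}$.

A node *separates* two terminals if it contains exactly one of them. Its base then meets every path between them.

A *plan* in a node $C$ consists of a set of *chosen* terminals in $C$ together with *ports*, as follows. For a node $D\subseteq C$, let its *charge* $q(D)$ be the sum of the signs of the chosen terminals in $D$. The ports of $D$ form a multiset of $|q(D)|$ vertices of $\partial D$. They have the level of $D$ and the sign of $q(D)$. We require:

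- **(P1)** Every ball of radius $R$ contains at most $3A+2$ ports of each level.
- **(P2)** Every narrow node has at most one port. If two narrow nodes of the same level have ports of the same sign, then their bases are more than $2R$ apart.

### 4.3 Flows through wide nodes

Let $n_0\ge1$. Let $\mathcal W$ be a set of wide nodes of level at least $n_0$ that contains the parent of each of its members of level greater than $n_0$. Form a tree on $\mathcal W\cup\{*\}$ by joining each $C\in\mathcal W$ by a *wide edge* $e_C$ to its parent, or to $*$ if $C$ has level $n_0$. Attach finitely many new leaves, called *tips*, each of which is a source or a sink.

A *network* is either this tree, rooted at $*$, or the forest obtained by deleting $*$ and its tips, rooted at the nodes of level $n_0$. By (N2):

**(†)** Suppose that $C,C'\in\mathcal W$ have the same level, are at least $j$ steps from their roots, and have bases at distance at most $2jH$. Then they have the same $j$-th ancestor.

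**Lemma 4.4.** *There is a number $A=O(\log^3r)$, depending only on $r$, such that for every network there is an integer $p$ with the following properties.*

1. *There is an integral source–sink flow $g$ of value $p$ that carries at most one unit at each tip. Moreover, one can choose a multiset of $|g(e_C)|$ vertices in $\partial C$ for each wide edge $e_C$, so that every ball of radius $R$ contains at most $A$ of the vertices chosen on any one level.*
2. *There are a set $Z_0$ of tips and a set $Z_1\subseteq V(G)$ with $|Z_0|+|Z_1|\le p$, such that every source–sink path has an end in $Z_0$ or contains an edge $e_C$ with $\partial C\subseteq B(Z_1,4W)$.*

*Proof.* Let $m$ be the number of tips. For each wide edge $e_C$ choose a finite connected set $M_C\subseteq\partial C$ of diameter more than $W$. Let it include a set of vertices pairwise more than $2W$ apart that either is maximal in $\partial C$ or has more than $m$ elements. Put $M=\bigcup M_C$. For $v\in M$, let $M(v)$ be the set of vertices of $M$ that have the same height as $v$ and are within distance $2R$ of it.

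Consider the linear program with variables $f_P\ge0$ for the source–sink paths $P$, and $\mu(v)\ge0$ for $v\in M$. It maximises $\sum_Pf_P$ subject to
$$\sum_{P\ni x}f_P\le1\quad(x\text{ a tip}),\qquad \sum_{P\ni e_C}f_P\le\mu(M_C),\qquad \mu(M(v))\le1\quad(v\in M).$$
Let $\nu$ be its optimum and put $p=\lfloor\nu\rfloor\le m$.

**Claim 1.** *Statement 2 holds.*

*Proof.* By duality there are edge lengths $\lambda\ge0$ and weights $\omega\ge0$ on $M$ such that every source–sink path has length at least $1$, and
$$\lambda(e_C)\le\omega(M(v))\quad(v\in M_C),\qquad \sum_{e\text{ at a tip}}\lambda(e)+\omega(M)=\nu.$$
For a vertex $v$ of the network, let $\pi(v)$ be the minimum of $1$ and the $\lambda$-distance from the sources to $v$.

Choose $\theta$ uniformly in $[0,1)$, and let every root *receive* $\theta$. Call a vertex *reflecting* if its number of steps from its root is divisible by $2r$. A vertex $v$ that receives $\eta$ passes on to all its children the number $(\pi(v)-\eta)\bmod1$ if it is reflecting, and the number $\eta$ otherwise. Each of these numbers is uniformly distributed.

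Colour $v$ red if the number it receives exceeds $\pi(v)$, and blue otherwise. Almost surely, all sources are red, all sinks are blue, and $v$ is red exactly when the number it passes on exceeds $\pi(v)$. So an edge $uv$ is bichromatic only if the number passed along it lies between $\pi(u)$ and $\pi(v)$. This has probability at most $\lambda(uv)$. Let $Z_0$ be the set of tips whose edge is bichromatic.

For a wide edge $e_C$, let $P$ be the nearest reflecting proper ancestor of $C$, and let $\eta_C$ be the number received by $P$. Write $\|\cdot\|$ for the distance to the nearest integer. Call $e_C$ *heavy* if $\|\eta_C\|\le2r\lambda(e_C)$.

Suppose that $e_C$ is bichromatic. The number $\eta'$ passed on by $P$ satisfies $\|\eta'-\pi(P)\|=\|\eta_C\|$. So the path from $P$ to $C$, which has at most $2r$ edges, has length at least $\|\eta_C\|$. It therefore contains a heavy edge $e_{C'}$, and $\partial C\subseteq B(\partial C',2R)$ by (N1). It now suffices to cover the bases of the heavy edges by balls of radius $3W$.

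Note that $\eta_C=\eta_{C'}$ whenever $C,C'$ have the same level and their bases are within distance $4R$. Indeed, either both numbers equal $\theta$, or they are passed on by ancestors more than $2r$ steps away, and these ancestors coincide by (†).

Go through $M$ in order of decreasing $\omega(M(v))$. Call $v$ a *centre* if no earlier centre of the same height is within distance $4R$. The sets $M(z)$ of distinct centres are disjoint. Call a centre $z\in M_C$ *active* if $\|\eta_C\|\le2r\,\omega(M(z))$. The expected number of active centres is at most $4r\,\omega(M)$. If $e_C$ is heavy, then every vertex of $M_C$ is within distance $4R$ of an active centre.

Let $Z_1$ be a maximal set of vertices, pairwise more than $W$ apart, in the union of the sets $M_C$ with $e_C$ heavy. Let $v\in Z_1\cap M_C$. As $M_C$ is connected and has diameter more than $W$, it contains vertices at distances $0,9R,\dots,9R(4r-1)$ from $v$. They give $4r$ distinct active centres within distance $36rR<W/2$ of $v$.

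Hence $\mathbb E|Z_1|\le\omega(M)$, and $\mathbb E(|Z_0|+|Z_1|)\le\nu$. Fix an outcome with $|Z_0|+|Z_1|\le p$. If $e_C$ is heavy, then $M_C\subseteq B(Z_1,W)$. So $M_C$ does not contain more than $m$ vertices pairwise more than $2W$ apart. By the choice of $M_C$, it follows that $\partial C\subseteq B(Z_1,3W)$. ■

**Claim 2.** *Statement 1 holds.*

*Proof.* Choose $a=O(\log^3r)$ with $a\ge30^3$ such that
$$e\,(4r\Delta^2+1)\exp(-\Delta^{1/3}/8)\le1\qquad\text{for all }\Delta\ge a.$$
Put $\Delta_j=a(2^j+2^{2j/3})$. For $j\ge1$ we have
$$\Delta_{j-1}-\Delta_j/2\ \ge\ a2^{2j/3}/8\ \ge\ \Delta_j^{2/3}+1.$$

A *$j$-solution* is an integral flow $g$ of value $2^jp$, carrying at most $2^j$ at each tip, together with a multiset of $|g(e_C)|$ *units* in $M_C$ for each wide edge. Two units are *neighbours* if they have the same height and distance at most $2R$. We require that each unit has at most $\Delta_j$ neighbours, counting itself. A $0$-solution proves the claim with $A=2a$.

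Suppose first that $2^j\ge|M|$. Make $\lceil2^j\mu(v)\rceil$ units available at each $v\in M$, where $\mu$ comes from an optimal solution. Each has at most $2^{j+1}$ neighbours. These integral capacities admit a flow of value $2^jp$, and hence an integral one. So a $j$-solution exists.

It remains to turn a $j$-solution, with $j\ge1$, into a $(j-1)$-solution. Write $\Delta=\Delta_j$. The edges with odd flow decompose into edge-disjoint paths between tips, which we call *odd paths*. Since the value is even, an even number of them join a source to a sink. Pair these up.

For each such pair, toss a fair coin to decide which path is directed towards its sink and which towards its source. Direct every other odd path by a fair coin of its own. If $\chi$ is the sum of the unit flows along the directed paths, then $(g+\chi)/2$ is an integral flow of value $2^{j-1}p$ that carries at most $2^{j-1}$ at each tip.

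On each wide edge, split the units into couples and at most one *single*. Keep one unit from each couple, chosen by a new fair coin. Keep the single if $\chi$ and $g$ have the same direction on that edge. This leaves the correct number of units, and each unit is kept with probability $1/2$.

Call a single on $e_C$ *remote* if its odd path contains the edge from the $r$-th ancestor of $C$ to that ancestor's parent. By (†) and edge-disjointness, each unit has at most one remote neighbour. Each odd path has at most $2r$ singles that are not remote. So each coin governs at most $4r$ non-remote units, at most four of which are on any one level.

For each unit, consider the event that more than $\Delta/2+\Delta^{2/3}$ of its non-remote neighbours are kept. It is determined by at most $\Delta$ coins. By Hoeffding's inequality, its probability is at most $\exp(-\Delta^{1/3}/8)$. It shares a coin with at most $4r\Delta^2$ other such events. By the Local Lemma we can avoid all these events. Then every unit has at most $\Delta/2+\Delta^{2/3}+1\le\Delta_{j-1}$ kept neighbours. ■

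This proves the lemma. ∎

### 4.4 Finding a plan

A set $Z\subseteq V(G)$ *covers* a node $D$ if $\partial D\subseteq B(Z,6W)$. It *splits* a node $C$ if any two terminals of opposite signs in $C$ are separated by a covered node. It *traps* a sign $\sigma$ in $C$ if every terminal of sign $\sigma$ in $C$ lies in a covered node $D\subseteq C$.

The *foot* of a node $C$ of level $n$ consists of the nodes contained in $C$ whose level is less than $n+r$. By (N1), their bases lie in $B(\partial C,R)$.

**Lemma 4.5.** *For every narrow node $C$ there are an integer $p(C)\ge0$ and a set $O(C)\subseteq\{+,-\}$ with the following properties.*

- **(a)** *For every $O'\subseteq O(C)$, some plan in $C$ chooses $p(C)+1$ terminals of each sign in $O'$ and $p(C)$ terminals of each other sign. On each level of the foot of $C$, its ports have distinct signs, all in $O'$.*
- **(b)** *For each $\sigma\notin O(C)$, some set of at most $p(C)$ vertices splits $C$ and traps $\sigma$ in $C$.*
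- **(c)** *If $O(C)=\{+,-\}$ and $z$ is a vertex with $\partial C\subseteq B(z,3W)$, then $z$ together with at most $p(C)$ further vertices splits $C$.*

*Proof.* We use downward induction on the level of $C$. If the level exceeds $N-r$, then $C$ contains a single terminal. We take $p(C)=0$ and let $O(C)$ consist of its sign.

Otherwise let $n_0$ be the level of $C$ plus $r$. Let $\mathcal N$ be the set of inclusion-maximal narrow nodes in $C$ of level at least $n_0$. They partition the terminals in $C$. Let $\mathcal W$ be the set of nodes of level at least $n_0$ that properly contain a member of $\mathcal N$. These are wide. Form a tree $T$ on $\mathcal N\cup\mathcal W\cup\{*\}$ by joining each $D\in\mathcal N\cup\mathcal W$ by an edge $e_D$ to its parent, or to $*$ if its level is $n_0$.

Call $D\in\mathcal N$ *double* if $O(D)=\{+,-\}$. Call two members of $\mathcal N$ *near* if their bases are within distance $4R$. Choose a maximal set $\mathcal U$ of double nodes, no two of them near. For each sign $\sigma$, choose a maximal set $\mathcal N^\sigma$ of nodes $D\in\mathcal N$ with $O(D)=\{\sigma\}$ that are near neither to each other nor to a member of $\mathcal U$.

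We apply Lemma 4.4 to three networks on $\mathcal W$, each with source tips $\mathcal N^+$ and sink tips $\mathcal N^-$:

- in $F_0$, the vertex $*$ is deleted;
- in $F_+$, we attach $|\mathcal N|+1$ further sink tips to $*$;
- in $F_-$, we attach $|\mathcal N|+1$ further source tips to $*$.

Give each wide edge of $T$ the sum of the absolute values of the three flows as its capacity. Give $e_D$ capacity $1$ for $D\in\mathcal N^+\cup\mathcal N^-$, and capacity $0$ for the other $D\in\mathcal N$. Let $g$ be a maximum integral flow from $\mathcal N^+$ to $\mathcal N^-$ in $T-*$, and let $p_0$ be its value.

Put $+$ in $O(C)$ if $g$ has an augmenting path in $T$ from $\mathcal N^+$ to $*$. Put $-$ in $O(C)$ if it has one from $*$ to $\mathcal N^-$. If both paths exist, they meet only in $*$, by the maximality of $g$. The flow obtained for $F_0$ has value at most $p_0$, and so does the flow for $F_\sigma$ whenever $\sigma\notin O(C)$. Define
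$$p(C)=p_0+|\mathcal U|+\sum_{D\in\mathcal N}p(D).$$

**Proof of (a).** Augment $g$ along the paths belonging to $O'$. In each $D\in\mathcal N$ take a plan given by (a). Use the set $\{+,-\}$ if $D\in\mathcal U$, the set $\{\sigma\}$ if $D\in\mathcal N^\sigma$ carries flow, and the empty set otherwise. This chooses the required numbers of terminals.

The charge of a node in $\mathcal W$ is the flow on its edge, so we can take its ports from the three multisets given by Lemma 4.4. On each level of the foot of $C$, at most one node has charge $1$, at most one has charge $-1$, and all others have charge $0$. Choose their ports arbitrarily.

It remains to check (P1) and (P2) on a level $n\ge n_0$. Suppose that a node of level $n$ lies in some $D\in\mathcal N$ but not in its foot. By (N2), its base is more than $2R$ from all bases of level $n$ outside $D$. So the conditions involving this node hold by induction.

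A node in the foot of $D$ has a port of sign $\sigma$ only if $D\in\mathcal U\cup\mathcal N^\sigma$. There is at most one such node of level $n$ in $D$, and those in different members of $\mathcal N$ have bases more than $4R-2R$ apart. This gives (P2). A ball of radius $R$ contains at most two such ports of level $n$, and at most $3A$ from $\mathcal W$. This gives (P1).

**Proof of (b) and (c).** For (b), assume by symmetry that $\sigma=+$. Use the sets $Z_0,Z_1$ of $F_+$, and put $\mathcal T=\mathcal N^-\cup\{*\}$. Note that $Z_0$ is too small to contain all the further tips at $*$. For (c), use the sets $Z_0,Z_1$ of $F_0$, and put $\mathcal T=\mathcal N^-$.

Let $Z^*$ consist of $Z_1$, one vertex from the base of each member of $(Z_0\cap\mathcal N)\cup\mathcal U$, and, in case (c), the vertex $z$. Apart from $z$, it has at most $p_0+|\mathcal U|$ elements.

Call an edge $e_D$ of $T$ *blocked* if $\partial D\subseteq B(Z^*,4W)$. In case (c), all edges at $*$ are blocked, by (N1). So in both cases every path in $T$ from $\mathcal N^+$ to $\mathcal T$ has a blocked edge. Let $\mathcal Y$ be the set of vertices of $T$ joined to $\mathcal T$ by a path without blocked edges.

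If $D\in\mathcal N$ is near or equal to a member of $\mathcal U$, then $\partial D$ lies within distance $3W$ of a single vertex of $Z^*$. In particular, this applies to every double node.

Now suppose that $D\in\mathcal N$ is not covered by $Z^*$ and that $O(D)=\{\tau\}$. Then $D$ is near or equal to some $D'\in\mathcal N^\tau$. Let $e_E$ be an edge on the $D$–$D'$ path in $T$. The levels of $D$ and $D'$ differ by at most $4r$. So by (N2), $E$ contains $D$ or $D'$ and is at most $6r$ levels lower. Hence $\partial D\subseteq B(\partial E,W+10R)$. As $D$ is not covered, $e_E$ is not blocked. Consequently, $D\in\mathcal Y$ if and only if $\tau=-$.

For each $D\in\mathcal N$, add at most $p(D)$ vertices to $Z^*$, as follows.

- If $D$ is double, use (c) with a vertex of $Z^*$.
- If $D$ is covered by $Z^*$ but not double, use (b) with any sign outside $O(D)$.
- Otherwise use (b) with sign $+$ if $D\in\mathcal Y$, and with sign $-$ if $D\notin\mathcal Y$. The previous paragraph shows that this sign is not in $O(D)$.

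The resulting set has the required size and splits every $D\in\mathcal N$. It traps $+$ in each $D\in\mathcal N\cap\mathcal Y$, and it traps $-$ in each $D\in\mathcal N\setminus\mathcal Y$.

Let $x\in D$ be a positive terminal and $y\in D'$ a negative one, with $D\ne D'$ in $\mathcal N$. If $D\in\mathcal Y$ or $D'\notin\mathcal Y$, then a covered node inside $D$ or $D'$ separates them. Otherwise the $D$–$D'$ path in $T$ has a blocked edge, whose node is covered and separates them. So the set splits $C$. In case (b) we have $*\in\mathcal Y$, and the same argument for the $D$–$*$ path shows that it traps $+$ in $C$. ∎

### 4.5 From a plan to paths

**Lemma 4.6.** *If some plan in the node of level $0$ chooses exactly $k$ terminals of each sign, then there are $k$ $X$–$Y$ paths pairwise at distance at least $3$.*

*Proof.* For each vertex other than $o$, fix a neighbour of smaller height. Following these neighbours gives a path $\gamma_v$ from each vertex $v$ to $o$.

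For $n=N,\dots,1$ we construct a set $T_n$ of signed vertices of height $nH$, called *tokens*, a set $S_n\subseteq V(G)$, and a family $\mathcal P_n$ of walks pairwise at distance at least $3$. The walks start at the chosen positive terminals and at the vertices $\gamma_v(L)$ for negative tokens $v$. They end at the chosen negative terminals and at the vertices $\gamma_v(L)$ for positive tokens $v$. Each of these starts and ends is used once. We maintain four conditions.

- **(T1)** The tokens lie within distance $R/2$ of distinct ports of level $n$. In particular, $|T_n|\le2k$.
- **(T2)** Tokens of the same sign are more than $10H$ apart. The paths $\gamma_v[0,3L]$, for $v\in T_n$, are pairwise at distance at least $L$.
- **(T3)** Every token lies in a node of level $n-1$. The signs of the tokens in such a node $C$ sum to $q(C)$.
- **(T4)** The walks lie in $B(S_n,L)\subseteq\{h\ge nH-5L\}$, and $\operatorname{dist}(S_n,\gamma_v(i))\ge\min\{i,H\}$ for all $v\in T_n$ and all $i$. Every vertex of a walk at distance at least $L-2$ from $S_n$ lies on $\gamma_v$ for a token $v$ such that $\gamma_v(L)$ is an end of that walk.

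For $n=N$, take the chosen terminals as tokens, $S_N=\{h\ge NH\}$, and the walks $\gamma_v[0,L]$. Now let $1\le n<N$, and suppose that stage $n+1$ is complete.

**Joining close tokens.** Call distinct $u,v\in T_{n+1}$ *close* if $\gamma_u[0,H+3L]$ and $\gamma_v[0,H+3L]$ are at distance less than $L$. In that case choose a shortest path between these two paths, and call the union of all three a *clasp*.

A clasp has diameter less than $2.7H$. So by (T2), close tokens have opposite signs, each token is close to at most one other, and distinct clasps are more than $4H$ apart. Also by (T2), one end of the connecting path lies more than $3L$ steps along $\gamma_u$ or $\gamma_v$. By (T4), the connecting path is therefore more than $2L$ from $S_{n+1}$.

For each close pair $u,v$, join the walks at $\gamma_u(L)$ and $\gamma_v(L)$ through the clasp. For every $u\in T_{n+1}$, write $u'=\gamma_u(H)$. If $u$ is in no close pair, prolong its walk along $\gamma_u$ to $u'$, and call $u'$ a *survivor* with the sign of $u$. By (T2) and (T4), the walks remain pairwise at distance at least $3$.

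Let $S_n$ be the union of $\{h\ge nH\}$ and the clasps. It contains all walks built so far, and its vertices have height at least $nH-4L$.

**Choosing new tokens.** For a component $K$ of $G[S_n]$, let $Q$ be the sum of the signs of its survivors. Each close pair lies in one component. So by (T3), $Q$ is also the total charge of the nodes of level $n$ in $K$. Select $|Q|$ ports of level $n$ in $K$ with the sign of $Q$. Let $\Lambda$ be the set of vertices of $K$ of height $nH$.

*Case 1: $\Lambda$ has diameter at most $R/2$.* Then all nodes of level $n$ in $K$ are narrow, and $|Q|\le1$ by (P2). If $Q\ne0$, make one survivor in $K$ with the sign of $Q$ a token. By (P2), two tokens of the same sign obtained in this way are more than $R$ apart.

*Case 2: $\Lambda$ has diameter more than $R/2$.* For each selected port $z$ in turn, choose a token in $\Lambda\cap B(z,R/4)$ with the sign of $Q$. We require it to be more than $10H$ from all the vertices $u'$ and from all tokens already chosen for $T_n$.

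To see that this is possible, note that by Lemma 2.1 and the bound on the diameter of clasps, any two vertices of $\Lambda$ are joined by a sequence in $\Lambda$ with steps of distance at most $3H$. So $\Lambda\cap B(z,R/4)$ contains at least $r/100$ vertices pairwise more than $20H$ apart. Each $u'$ or earlier token excludes at most one of them. If it excludes one, then its associated port from (T1) lies in $B(z,R)$. By (P1) on levels $n+1$ and $n$, at most $6A+4<r/100$ vertices are excluded.

Conditions (T1)–(T3) now hold for $T_n$. For the second part of (T2), recall that survivors do not come from close pairs.

**Moving the walks.** Every survivor or new token $v$ is more than $6H$ from every clasp. For survivors this follows from (T2) at stage $n+1$, since each clasp contains tokens of both signs. For the other tokens it follows from the choice in Case 2. Together with the bound on the heights in $S_n$, this gives
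$$\operatorname{dist}(S_n,\gamma_v(i))\ge\min\{i,H\}\qquad\text{for all }i.$$

So the paths $\gamma_v[0,L]$ form a fan at $S_n$. Here (F3) holds because each $\gamma_v$ continues to $o$. Give a spoke the sign of $v$ as its inner sign if $v$ is a survivor, and as its outer sign if $v\in T_n$. All other signs are $0$.

This fan is balanced and has at most $4k=L/1000$ spokes. By Lemma 4.3 it has a linkage. The linkage comes within distance $2$ of $S_n$ only on the spokes of survivors, where the only earlier walk nearby is the survivor's own. Concatenating it with the earlier walks gives $\mathcal P_n$, and (T4) holds.

At stage $n=1$, the set $S_1$ is connected and has total charge $0$. So $T_1=\emptyset$, and $\mathcal P_1$ consists of $k$ walks from $X$ to $Y$. ∎

### 4.6 Proof of Theorem 1

Suppose first that $G$ is triangle-generated, that $d=3$, and that $X,Y$ are finite and non-empty. Apply Lemma 4.5 to the node $C$ of level $0$, whose base is $\{o\}$. Let $p=p(C)+1$ if $O(C)=\{+,-\}$, and $p=p(C)$ otherwise. Then some plan chooses $p$ terminals of each sign, and some set $Z$ of at most $p$ vertices splits $C$.

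If $p\le k-1$, then $B(Z,6W)$ meets every $X$–$Y$ path. Suppose that $p\ge k$. Pair the chosen terminals by going through the nodes from the highest level down and, in each node, pairing unpaired terminals of opposite signs for as long as possible. Keep $k$ of the pairs. Then no charge increases in absolute value or takes the opposite sign. Deleting surplus ports therefore leaves a plan, and Lemma 4.6 gives $k$ paths.

Next let $X,Y$ be arbitrary, and suppose that the $k$ paths do not exist. For every finite family $\mathcal F$ of $X$–$Y$ paths, the finite case gives vertices $z_1(\mathcal F),\dots,z_{k-1}(\mathcal F)$ whose balls of radius $6W$ meet every member of $\mathcal F$. Take an ultrafilter on the set of these families such that each $X$–$Y$ path belongs to almost every $\mathcal F$.

For each $i$, let $z_i$ be a vertex within distance $6W$ of $z_i(\mathcal F)$ for almost every $\mathcal F$, if such a vertex exists. Every $X$–$Y$ path is finite, so it contains such a vertex for some $i$. Hence the balls $B(z_i,12W)$ meet all $X$–$Y$ paths.

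If $G$ is disconnected, let $k_j$ be the maximum number of $X$–$Y$ paths pairwise at distance at least $3$ in its $j$-th component. Either $\sum_jk_j\ge k$, or we apply the above to each component with $k_j+1\le k$ in place of $k$.

Finally, let $d$ and $\kappa$ be arbitrary and put $t=\max\{d,\kappa\}$. Let $G^t$ be the graph on $V(G)$ in which vertices at distance at most $t$ in $G$ are adjacent. Modulo triangles of $G^t$, each of its edges equals a path in $G$, and each cycle of $G$ of length at most $\kappa$ vanishes. So triangles generate the cycle space of $G^t$.

Paths at distance at least $3$ in $G^t$ have their vertices more than $2t$ apart in $G$. Replacing their edges by shortest paths gives walks in $G$ at distance more than $t\ge d$. Balls of radius $12W$ in $G^t$ are balls of radius $12Wt$ in $G$, and every path of $G$ is a path of $G^t$. Since $W=3\,200\,000\,r^2k$, the theorem follows. ∎

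## 5 The lower bound

As in [NSS1], we use a tree to bring paths close together. We then fill all long cycles with strips resembling the combinatorial horoballs of [GM]. A pigeonhole argument shows that each further path costs $d-2$ levels of the tree.

*Proof of Theorem 2.* Put $n=(k-1)(d-2)-1$ and $m_j=(m+1)(d+1)^{kj}$ for $0\le j\le n$. A *column of height $j$* is a chain
$$\sigma=(A_n\supseteq A_{n-1}\supseteq\dots\supseteq A_j),\qquad A_n=\{1,\dots,m_n\},\quad |A_i|=m_i.$$
For $i\ge j$, write $\sigma_i$ for its truncation to height $i$.

Define a tree with a root $o$ of height $n+1$. For each column $\sigma$ of height $j$ and each $a\in A_j$, it has a vertex $(\sigma,a)$ of height $j$ in *lane* $a$. The parent of this vertex is $(\sigma_{j+1},a)$, or $o$ if $j=n$.

List the columns of height $0$ as $\tau^1,\dots,\tau^s$, so that those with a common truncation are consecutive. Let $X$ be the set of vertices $(\tau^1,a)$, and $Y$ the set of vertices $(\tau^s,a)$.

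For each $i<s$ and each pair of vertices $(\tau^i,a)$, $(\tau^{i+1},b)$, add a *strip*. At each height $j\le n$, the strip has a *row* $v^j_0\dots v^j_{t_j}$ of length $t_j=3^{n-j}(4n+4)$. This row runs from $(\tau^i_j,a)$ to $(\tau^{i+1}_j,b)$, which may coincide, and its inner vertices are new. The parent of $v^j_x$ is $v^{j+1}_y$, where $y$ is the integer nearest to $x/3$; if $j=n$, the parent is $o$.

Join every vertex to its parent. For each row edge whose ends have different parents, add one diagonal to the resulting $4$-cycle. This defines $G$.

**Cycle space.** The edges to parents form a spanning tree. Modulo triangles, each row edge or diagonal is a sum of edges of this tree and at most one higher row edge. So triangles generate the cycle space.

**There are no $k$ far-apart paths.** For a column $\tau$ of height $0$, let $S_\tau$ consist of $o$ and all vertices $(\tau_j,a)$ with $0\le j\le n$. We claim that $S_\tau$ meets every $X$–$Y$ path.

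Assign to $o$ the real interval $[1,s]$. Assign to $(\sigma,a)$ the interval spanned by the indices $i$ for which $\sigma$ is a truncation of $\tau^i$. Assign the open interval $(i,i+1)$ to the inner vertices of the strips between $\tau^i$ and $\tau^{i+1}$. The intervals of adjacent vertices have connected union. So every $X$–$Y$ path has a vertex whose interval contains $i$, and this vertex lies in $S_{\tau^i}$.

Suppose that $P_1,\dots,P_k$ are $X$–$Y$ paths pairwise at distance at least $d$. The *type* of a vertex $v$ is the vector $(\min\{d,\operatorname{dist}(v,P_i)\})_{i\le k}$. There are at most $(d+1)^k$ types. So we can choose $\tau=(A_n,\dots,A_0)$ from the top down such that, for each $j\ge1$, the vertices $(\tau_j,a)$ with $a\in A_{j-1}$ all have the same type.

Suppose that two different paths $P,P'$ among them contain $(\tau_i,a)$ and $(\tau_j,b)$ respectively, with $i\le j$. Then $a,b\in A_j$, so the parents of $(\tau_j,a)$ and $(\tau_j,b)$ have the same type. The first is within distance $j-i+1$ of $P$, and the second is within distance $1$ of $P'$. Hence $j-i\ge d-2$.

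If instead $P'$ contains $o$, then $n+1-i\ge d$, so the same inequality holds with $j=n$. The $k$ paths thus give $k$ numbers in $[0,n]$ that differ pairwise by at least $d-2$. This contradicts the choice of $n$.

**No $m$ balls suffice.** Consider a ball of radius at most $n$, and the union of shortest paths from its centre to its vertices of height $0$. This union avoids $o$, and any two of its vertices are joined within it by at most $2n$ edges.

Within a strip, an edge not at $o$ changes the relative position $x/t_j$ by at most $2/(4n+4)$. So the union does not cross a strip from one side to the other, and its tree vertices all lie in one lane. Therefore there is a lane $a$ such that each vertex of height $0$ in the ball is a tree vertex in lane $a$ or an inner vertex of a row with an end in lane $a$.

Given $m$ balls, each $\tau^i$ has a vertex outside the corresponding $m$ lanes, because $m_0=m+1$. The rows of height $0$ between these vertices form a path from $X$ to $Y$ that avoids all the balls.

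**Hyperbolicity.** Deleting the diagonals changes distances by a factor of at most $2$, so we may work without them [BH, Chapter III.H.1]. Two vertices joined by at most two row edges have equal or adjacent parents. Let $j(u,v)$ be the least height at which $u$ and $v$ have equal or adjacent ancestors, where a vertex counts as its own ancestor. Then
$$j(u,w)\le\max\{j(u,v),j(v,w)\}+1.$$

Write $h$ for height. A $u$–$v$ path that has maximum height $i$ and uses $x$ row edges has length at least $2i-h(u)-h(v)+x$. Projecting it to height $i$ shows that $j(u,v)\le i+(x+1)/2$. Hence $\operatorname{dist}(u,v)$ differs from $2j(u,v)-h(u)-h(v)$ by at most $1$.

The Gromov product $(u|v)_o$ therefore differs from $n+1-j(u,v)$ by at most $1/2$. It follows that $(u|w)_o\ge\min\{(u|v)_o,(v|w)_o\}-2$. So $G$ is $\delta_0$-hyperbolic for an absolute constant $\delta_0$ [BH, Chapter III.H.1]. ∎

## 6 Concluding remarks

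Theorems 1 and 2 determine the radius up to a constant factor when $d\ge3$ and $3\le\kappa=O(d)$. We have made no attempt to optimise $c$, which is very large.

Some dependence on $\kappa$ is necessary, since the counterexamples in [NSS1] are finite graphs. Our bound contains the product $k\kappa$ because each path in Lemma 4.1 needs its own shell, and a shell of $G^t$ has thickness $t\ge\kappa$ in $G$. We could not decide whether this product is needed.

**Problem 6.1.** *Does Theorem 1 hold with radius $O(kd+\kappa)$?*

Theorem 2 says nothing about $d=2$. Its graphs also have unbounded degree, which leaves the following question.

**Problem 6.2.** *Is there a finitely presented group whose Cayley graph requires radius $\Omega(kd)$?*

## References

- [AG] S. Albrechtsen and A. Georgakopoulos, *A coarse block-cutvertex tree-decomposition*, arXiv:2607.07030.
- [AH] S. Albrechtsen and M. Hamann, *Asymptotic half-grid and full-grid minors*, preprint.
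- [AHJKW] S. Albrechtsen, T. Huynh, R. W. Jacobs, P. Knappe and P. Wollan, *A Menger-type theorem for two induced paths*, SIAM J. Discrete Math. 38 (2024), 1438–1450.
- [Alb] S. Albrechtsen, *A coarse Menger theorem for hyperbolic graphs, finitely presented groups, and more*, arXiv:2606.17605.
- [Alo] N. Alon, *The strong chromatic number of a graph*, Random Structures Algorithms 3 (1992).
- [AS] N. Alon and J. H. Spencer, *The Probabilistic Method*, Wiley.
- [BBCPP] J. Baligács, V. Blažej, J. Czyżewska, M. Pilipczuk and E. Protopapas, *A coarse block-cut tree theorem*, arXiv:2607.07111.
- [BH] M. R. Bridson and A. Haefliger, *Metric Spaces of Non-Positive Curvature*, Springer, 1999.
- [BPP] V. Blažej, M. Pilipczuk and E. Protopapas, *A coarse Menger's theorem for planar and bounded genus graphs*, arXiv:2605.11112.
- [BS] E. Berger and P. Seymour, *Bounded-diameter tree-decompositions*, Combinatorica 44 (2024).
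- [CD] V. Chepoi and F. Dragan, *A note on distance approximating trees in graphs*, European J. Combin. 21 (2000).
- [D+] M. Distel, M. Gorsky, K. Hendrey, R. Hickingbotham, F. Lehner, R. Steiner, S. Wiederrecht and J. H. Yip, *A bounded degree counterexample to the Weak Coarse Menger Conjecture*, arXiv:2612.19404.
- [DNSS] A. Divoux, T. Nguyen, A. Scott and P. Seymour, *Asymptotic structure. V. The coarse Menger conjecture in bounded path-width*, arXiv:2509.08762.
- [GM] D. Groves and J. F. Manning, *Dehn filling in relatively hyperbolic groups*, Israel J. Math. 168 (2008).
- [GP] A. Georgakopoulos and P. Papasoglu, *Graph minors and metric spaces*, Combinatorica 45 (2025), article 33.
- [Hoe] W. Hoeffding, *Probability inequalities for sums of bounded random variables*, J. Amer. Statist. Assoc. 58 (1963).
- [Liu] C.-H. Liu, *Coarse Menger property of quasi-minor excluded graphs and length spaces*, arXiv:2605.10068.
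- [Men] K. Menger, *Zur allgemeinen Kurventheorie*, Fund. Math. 10 (1927), 96–115.
- [NSS1] T. Nguyen, A. Scott and P. Seymour, *A counterexample to the coarse Menger conjecture*, J. Combin. Theory Ser. B 173 (2025), 68–82.
- [NSS2] T. Nguyen, A. Scott and P. Seymour, *Asymptotic structure. IV. A counterexample to the weak coarse Menger conjecture*, arXiv:2508.14332.
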